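\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\bq}{\mathbf q}
\newcommand{\detqq}{{\textstyle \det_{\bq}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title[A short proof of the quantum Master Theorem]
{A short proof of the multiparameter quantum MacMahon Master Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Konvalinka--Pak extension
of the MacMahon Master Theorem to right-quantum $\bq$-matrices.
We write down a row vector and a column vector, and evaluate one matrix
product in two ways. All parameters $q_{ij}$ are treated directly,
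with no reduction to the case $q_{ij}=1$.
\end{abstract}

\maketitle

\section*{Introduction}

MacMahon's Master Theorem~\cite{Mac} says that a certain sum of
coefficients in products of linear forms is the inverse of a
determinant. The identity needs very little commutativity, as Cartier
and Foata showed for partially commuting variables~\cite{CF}.
Garoufalidis, L\^e and Zeilberger later found a quantum
version~\cite{GLZ}, and Konvalinka and Pak extended it to independent
parameters~$q_{ij}$ \cite[Theorem~1.2]{KP}. This last result is the
subject of the present paper.

We first recall how these theorems have been proved. The one-parameter
proof in~\cite{GLZ} computes the quantum determinant of a matrix of
difference operators. Konvalinka and Pak combine a bijection on words
with a non-commutative inverse matrix formula. Hai and Lorenz take
characters in the Koszul complex of quantum affine space~\cite{HL}.
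Molev and Ragoucy use traces of symmetrizers and antisymmetrizers on
tensor powers~\cite{MR}, a method carried over to the multiparameter
case by Jing, Liu and Zhang~\cite{JLZ}.

Perhaps the most elementary route is due to Foata and Han~\cite{FH1}.
For $q=1$, they add all columns of a determinant to the last one,
expand in cofactors, use the fact that the row sums commute, and
extract the balanced terms. The parameters are then restored by a
separate result, the ``$1=q$ principle''~\cite{FH2}, or its
multiparameter form \cite[Lemma~12.4]{KP}. Very recently Han deduced
the case $q=1$ from a right-quantum matrix-tree theorem~\cite{Han}.

\medskip

The proof given here has three steps: one check of the defining
relations, a shift of the summation index in each of two sums, and the
associativity of matrix multiplication. It uses no bijection on words,
no exact sequence, no symmetrizers and no transfer principle. About
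the quantum determinant we need only its definition. The argument for
general~$q_{ij}$ is the same, line for line, as for $q_{ij}=1$.

The theorem is stated in Section~\ref{s:def}. In Section~\ref{s:proof}
we deduce it from two propositions, which are proved in
Section~\ref{s:props}. Section~\ref{s:final} relates the ingredients
to earlier work.

\section{Definitions and the main result}\label{s:def}

\subsection{Right-quantum matrices}
Let $q_{ij}$, $1\le i<j\le m$, be nonzero complex numbers. A matrix
$A=(a_{ij})_{m\times m}$ is a \emph{right-quantum $\bq$-matrix} if all
of the following expressions vanish:
\begin{align*}
r_{ij}^{kk}&=a_{jk}a_{ik}-q_{ij}\,a_{ik}a_{jk}
 &&(i<j),\\
r_{ij}^{kl}&=a_{jk}a_{il}-q_{ij}\,a_{ik}a_{jl}
 +q_{kl}\,a_{jl}a_{ik}-q_{kl}q_{ij}\,a_{il}a_{jk}
 &&(i<j,\ k<l).
\end{align*}
We work in the algebra $\cR$ of complex formal power series in
non-commuting variables~$a_{ij}$, taken modulo these relations in each
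degree. Every series with constant term~$1$ is invertible in~$\cR$.

\subsection{The two sides of the identity}
Adjoin variables $x_1,\ldots,x_m$ which commute with $\cR$ and satisfy
\begin{equation}\label{e:x}
x_jx_i=q_{ij}\,x_ix_j \qquad (i<j).
\end{equation}
The resulting algebra $\cR[x]$ has the ordered products
$x_1^{k_1}\cdots x_m^{k_m}$ as a basis over~$\cR$. Put
$$y_i=a_{i1}x_1+\ldots+a_{im}x_m,$$
and let $G(k_1,\ldots,k_m)\in\cR$ be the coefficient of
$x_1^{k_1}\cdots x_m^{k_m}$ in $y_1^{k_1}\cdots y_m^{k_m}$.

For $J=\{j_1<\ldots<j_n\}\subseteq\{1,\ldots,m\}$, the
\emph{$\bq$-determinant} of the principal submatrix $A_J$ is
$$
\detqq A_J=\sum_{\sigma}w(\sigma)\,
a_{\sigma_1j_1}\cdots a_{\sigma_nj_n},\qquad
w(\sigma)=\prod_{s<t,\ \sigma_s>\sigma_t}(-q_{\sigma_t\sigma_s})^{-1},
$$
where $\sigma=(\sigma_1,\ldots,\sigma_n)$ runs over the orderings
of~$J$. In particular $\detqq A_\varnothing=1$. As in
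\cite[\S12.3]{KP}, the symbol $\detqq(I-A)$ stands for
\begin{equation}\label{e:det}
\detqq(I-A)=\sum_{J\subseteq\{1,\ldots,m\}}(-1)^{|J|}\,\detqq A_J\,;
\end{equation}
see Subsection~\ref{ss:convention} on this convention.

\subsection{Main theorem}
We prove the following result.

\begin{thm}[Konvalinka--Pak]\label{t:main}
For every right-quantum $\bq$-matrix $A$,
$$
\sum_{k_1,\ldots,k_m\ge0}G(k_1,\ldots,k_m)\,=\,\frac1{\detqq(I-A)}\,.
$$
\end{thm}

\section{Proof of the main theorem}\label{s:proof}

Write $F=\sum G(k_1,\ldots,k_m)$ and $D=\detqq(I-A)$. Deleting the last
row and column of~$A$ leaves a right-quantum $\bq$-matrix of
size~$m-1$; let $F'$ and $D'$ be the same two series for that matrix.
Set $q_{mm}=1$ and
$$Q=\diag(q_{1m},q_{2m},\ldots,q_{mm}).$$

\begin{prop}\label{p:v}
There is a column vector $v\in\cR^m$ such that
$$v_m=F\qquad\text{and}\qquad (Q-A)\,v=(0,\ldots,0,F')^T.$$
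\end{prop}

\begin{prop}\label{p:u}
There is a row vector $u\in\cR^m$ such that
$$u_m=D'\qquad\text{and}\qquad u\,(Q-A)=(0,\ldots,0,D).$$
\end{prop}

Both vectors are given explicitly in the next section.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By associativity,
$$DF=\bigl(u\,(Q-A)\bigr)\,v=u\,\bigl((Q-A)\,v\bigr)=D'F'.$$
For $m=0$ we have $D=F=1$, so $DF=1$ for all $m$ by induction. Since
$D$ has constant term~$1$, it is invertible, and $F=D^{-1}$.
\end{proof}

\section{Proofs of the two propositions}\label{s:props}

\subsection{Substitutions}
Let $\xi_1,\ldots,\xi_m$ be variables which commute with $\cR$ and
satisfy
\begin{equation}\label{e:xi}
\xi_i^2=0,\qquad \xi_i\xi_j=-q_{ij}\,\xi_j\xi_i\quad(i<j).
\end{equation}
The algebra $\cR[\xi]$ is an algebra of type~\eqref{e:x}, with
parameters $-q_{ij}^{-1}$, modulo the span of the basis elements that
contain a square. It therefore has the basis
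$\xi_J=\xi_{j_1}\cdots\xi_{j_n}$, where $J=\{j_1<\ldots<j_n\}$. Put
$$\eta_j=-(\xi_1a_{1j}+\ldots+\xi_ma_{mj}).$$
The following observation goes back to Manin~\cite{Man1,Man2}. It is
the only place where the relations among the $a_{ij}$ are used.

\begin{lemma}\label{l:manin}
The $y_i$ satisfy~\eqref{e:x}, and the $\eta_j$ satisfy~\eqref{e:xi}.
\end{lemma}

\begin{proof}
Multiplying out, we get
\begin{gather*}
y_jy_i-q_{ij}\,y_iy_j=\sum_{k\le l}r_{ij}^{kl}\,x_kx_l\quad(i<j),
\qquad\quad
\eta_k^2=\sum_{i<j}r_{ij}^{kk}\,\xi_j\xi_i,\\
\eta_k\eta_l+q_{kl}\,\eta_l\eta_k=\sum_{i<j}r_{ij}^{kl}\,\xi_j\xi_i
\quad(k<l),
\end{gather*}
and all the right-hand sides vanish.
\end{proof}

Thus the substitutions $f\mapsto f(y)$ and $g\mapsto g(\eta)$ are
well-defined algebra homomorphisms on complex polynomials $f$ in
the~$x_i$ and $g$ in the~$\xi_i$.

\subsection{Coefficients}
By a \emph{monomial} we mean a nonzero complex multiple of a basis
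element. From now on $f$ is a monomial in the~$x_i$, and $g$ is a
monomial in the~$\xi_i$. Write $[f]\,P\in\cR$ for the coefficient of
$f$ in~$P$, so that $[cf]\,P=c^{-1}[f]\,P$ for a nonzero $c\in\C$, and
likewise for~$g$. A bracket applies to the whole product that follows
it, and is $\cR$-linear on both sides. A common variable can be
cancelled:
\begin{equation}\label{e:cancel}
[x_if]\;x_iP=[f]\;P,\qquad\quad
[g\xi_i]\;P\xi_i=[g]\;P\quad\text{if }g\xi_i\ne0.
\end{equation}

In a sum over monomials we take one from each class of proportional
monomials. In every sum below the monomial occurs once in the bracket
and once after it, so \emph{the choice of representatives does not
matter}. With this notation,
\begin{equation}\label{e:FD}
F=\sum_f\,[f]\;f(y),\qquad\quad D=\sum_g\,[g]\;g(\eta).
\end{equation}
The first formula is the definition of~$F$. For the second,
\eqref{e:xi} gives
$\xi_{\sigma_1}\cdots\xi_{\sigma_n}=w(\sigma)\,\xi_J$ for each ordering
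$\sigma$ of~$J$, and hence
$[\xi_J]\;\eta_{j_1}\cdots\eta_{j_n}=(-1)^n\detqq A_J$.

The monomials without $x_m$ contribute $F'$ to the first sum, since
their coefficients do not change when we set $x_m=0$. The monomials
without $\xi_m$ contribute $D'$ to the second.

\subsection{Proof of Proposition~\ref{p:v}}
Define
$$v_i=\sum_f\,[x_mf]\;x_i\,f(y),
\qquad\text{so that}\qquad
(Av)_i=\sum_f\,[x_mf]\;y_i\,f(y).$$
The term of $v_i$ indexed by $f$ is homogeneous of degree $\deg f$ in
the entries of~$A$, so $v_i\in\cR$. By~\eqref{e:cancel}, $v_m=F$.

Split the sum defining $v_i$ in two. The monomials without $x_i$
contribute $F'$ if $i=m$. They contribute $0$ if $i<m$, since then
$x_i$ does not occur in~$x_mf$. The other monomials are $x_if$, with
$f$ arbitrary. Since $x_mx_i=q_{im}x_ix_m$, they contribute
$$
\sum_f\,[x_mx_if]\;x_i\,y_i\,f(y)
=q_{im}^{-1}\sum_f\,[x_mf]\;y_i\,f(y)=q_{im}^{-1}(Av)_i
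$$
by~\eqref{e:cancel}. Hence $q_{im}v_i-(Av)_i=\delta_{im}F'$. \qed

\subsection{Proof of Proposition~\ref{p:u}}
In this proof $g$ runs over the monomials without~$\xi_m$. Define
$$u_j=\sum_g\,[g\xi_m]\;g(\eta)\,\xi_j,
\qquad\text{so that}\qquad
(uA)_j=-\sum_g\,[g\xi_m]\;g(\eta)\,\eta_j.$$
By~\eqref{e:cancel}, $u_m=D'$. By~\eqref{e:FD}, $-(uA)_m=D-D'$.
Therefore $u_m-(uA)_m=D$.

Now let $j<m$. Only monomials containing $\xi_j$ contribute to~$u_j$,
and these are the nonzero products~$g\xi_j$. Since
$\xi_j\xi_m=-q_{jm}\xi_m\xi_j$, rule~\eqref{e:cancel} gives
$$
u_j=\sum_{g:\ g\xi_j\ne0}[g\xi_j\xi_m]\;g(\eta)\,\eta_j\,\xi_j
=-q_{jm}^{-1}\sum_{g:\ g\xi_j\ne0}[g\xi_m]\;g(\eta)\,\eta_j.
$$
The restriction in the last sum can be dropped, because $g\xi_j=0$
implies $g(\eta)\,\eta_j=0$. Hence $q_{jm}u_j-(uA)_j=0$. \qed

\begin{exm}
Let $m=2$, $q=q_{12}$ and
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then
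$u=(q^{-1}c,\ 1-a)$, and the relation $ca=qac$ gives
$$
u\begin{pmatrix}q-a&-b\\-c&1-d\end{pmatrix}
=\bigl(0,\ \ 1-a-d+ad-q^{-1}cb\bigr)=(0,D).
$$
The column vector has entries
$$v_1=q^{-1}b+q^{-2}ab+q^{-1}ba+q^{-1}bd+\ldots,\qquad
v_2=F=1+a+d+\ldots,$$
and Proposition~\ref{p:v} says that $(q-a)\,v_1=bF$ and
$(1-d)F-cv_1=(1-a)^{-1}$.
\end{exm}

\section{Final remarks}\label{s:final}

\subsection{}
The two propositions correspond to the two halves of the proof of
Konvalinka and Pak. The matrix $Q-A$ is invertible over~$\cR$, because
its constant term $Q$ is invertible. If $z$ is the $(m,m)$ entry of the
inverse, the propositions give
$$F=zF'\qquad\text{and}\qquad Dz=D'.$$
With the index $m$ in the role of the index~$1$, the first identity
iterates to the factorization into lattice paths that is proved
bijectively in~\cite{KP}. The second is \cite[Proposition~8.1]{KP},
obtained there from Cramer's rule and the $1=q_{ij}$ principle. Here
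both are by-products, and the proof of the theorem never inverts a
matrix.

\subsection{}
Several ingredients have appeared before. Formulas~\eqref{e:FD} express
$F$ and $D$ as traces on the quantum symmetric and exterior algebras,
which is the point of view of \cite[\S3]{GLZ} and~\cite{HL}. When all
$q_{ij}=1$, the entries of $u$ are the cofactors of the last column of
$I-A$. Such cofactors are central to~\cite{GLZ,FH1,KP}. In the same
case the $v_i$ are among the sums of off-diagonal coefficients that
Konvalinka evaluated by a bijection~\cite{Kon}. The shift
$f\mapsto x_if$ is close in spirit to the difference operators
of~\cite{Z,GLZ}, and~\cite{GLZ} also ends with an induction on~$m$.

The contribution of this paper is the pair of parallel formulas for $u$
and~$v$. They reduce each proposition to a shift of the index, in which
the only parameter that survives is the one from exchanging the $i$-th
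and the $m$-th variables.

\subsection{}
We divided only by products of the~$q_{ij}$. The proof is therefore
valid over any commutative ring in which the $q_{ij}$ are units, with
monomials defined as unit multiples of basis elements. MacMahon's form
of the identity, with central variables $t_1,\ldots,t_m$, follows on
replacing $a_{ij}$ by~$t_ia_{ij}$, which preserves the relations.

\subsection{}\label{ss:convention}
The sum~\eqref{e:det} is the denominator used in the proofs
of~\cite{KP}, and in the statements of~\cite{GLZ} and~\cite{HL}. It
should not be confused with the result of substituting the entries of
$I-A$ into the sum over permutations, for which the identity can fail.
Indeed, let $m=3$, and let $b=a_{13}$ and $c=a_{31}$ be the only nonzero
entries. The relations reduce to $cb=q_{13}^2\,bc$, and
$F=1+q_{13}^{-1}cb+\ldots$ Formula~\eqref{e:det} gives
$1-q_{13}^{-1}cb$, as required, while the substitution gives
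$1-(q_{12}q_{13}q_{23})^{-1}cb$.

\end{document}
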